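# Non-Abelian Black Holes Lose Their Stability at the Entropy Maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the catastrophe-theoretic stability criterion for neutral non-Abelian black holes. In the Skyrme and Proca models, over an explicit range of gravitational couplings, every stable fundamental branch continues without bifurcation to a maximum of the entropy. There it turns into a branch of lower entropy with exactly one growing radial mode. At weak coupling we show, also for sphaleron hair, that a hairy black hole of greatest entropy exists and is such a point.

---

Numerical work shows that black holes with Skyrme hair [1], and those with massive Yang–Mills (Proca) or sphaleron hair [2], form two branches that meet at a largest horizon. Maeda, Tachizawa, Torii and Maki [3,4] observed that the meeting point is a cusp in the mass–entropy plane. They argued from catastrophe theory that one mode turns unstable there. Numerical mode analysis supports this in the Skyrme model [5], and the two branches reappear in recent computations of sphaleron clouds [6].

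Does this criterion follow from the field equations? The turning point method [7,8] presupposes a smooth family with a turning point, and cannot exclude an earlier instability at a bifurcation. A complete turning point principle is known for relativistic stars [9]. For hairy black holes, the pulsation operator is known to be the second variation of the mass [10], which has recently been used to count negative modes [11]. To our knowledge, neither the existence of the entropy maximum nor the absence of an earlier instability has been proved. We prove both in the ranges stated below.

We treat the three models of Table 1. Lengths are measured in units of the inverse mass scale of the hair, and $\alpha$ is the gravitational coupling. It equals $4\pi Gf^2$ for the Skyrme field and $G\mu^2/g^2$ for a Proca field of mass $\mu$. With
$$ds^2=-\sigma^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1-2m/r,$$
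the static equations are
$$m'=\alpha(NT+U),\qquad \sigma'=\frac{2\alpha\sigma T}{r},\qquad
\mathcal E_a:=-(\sigma NK_a\phi_a')'+\frac\sigma2\,\partial_{\phi_a}(NT+U)=0. \tag{E1}$$
Here $T=\sum_aK_a\phi_a'^2=T_2+T_4$ and $U=U_2+U_4$.

| Model | $\phi$ | $T_2$ | $T_4$ | $U_2$ | $U_4$ |
|---|---|---|---|---|---|
| Skyrme | $F$ | $\frac12r^2F'^2$ | $\sin^2\!F\,F'^2$ | $\sin^2\!F$ | $\sin^4\!F/2r^2$ |
| Proca | $u$ | $0$ | $u'^2$ | $u^2$ | $u^2(2-u)^2/2r^2$ |
| sphaleron | $(u,v)$ | $2r^2h'^2$ | $u'^2$ | $h^2u^2+\lambda r^2(1-h^2)^2$ | $u^2(2-u)^2/2r^2$ |

**Table 1:** The models. The usual gauge amplitude is $w=u-1$. The Higgs amplitude $h=1-v$ is required to be positive, and $\lambda>0$ is fixed.

Put $D=1-2\alpha U$. A black hole is a solution that is regular at $r_h$, with $N(r_h)=0$, $D_h>0$ and $N>0$ outside. At infinity $\phi\to0$, $\sigma\to1$ and $m\to M$. It is *hairy* if $\phi\not\equiv0$. Its entropy is $S=\pi r_h^2$ and its temperature is $\Theta=\sigma_hD_h/4\pi r_h$.

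Modes always mean radial perturbations within this ansatz. A black hole is *stable* if it has no growing mode, and *strictly stable* if it also has no zero mode. A Skyrme or Proca black hole is *fundamental* if $\phi'<0$ on $[r_h,\infty)$ and, in the Skyrme case, $F(r_h)<\pi$.

Our results are the following.

**(A) Finite coupling.** *Let $0<\alpha\le1/24$ in the Skyrme or Proca model. Every strictly stable fundamental black hole lies on an analytic curve of solutions. In the direction of increasing entropy, this curve stays stable and fundamental, and meets no other branch, until it reaches a local maximum of $S$. It does reach one, at nonzero temperature. Just beyond it the solutions have exactly one growing mode, and less entropy than the stable solutions of equal mass. In the direction of decreasing entropy, the curve stays stable until $r_h\to0$ or until $S$ has a local minimum.*

**(B) Weak coupling.** *In each of the three models there is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$, hairy black holes exist and $S$ attains its maximum on the set of all of them, whatever their node or winding number. Near each maximizer the solutions form a single analytic curve with a cusp in the $M$–$S$ plane. Its high-entropy side is strictly stable, and its low-entropy side has exactly one growing mode. In the Skyrme and Proca models the maximizers are fundamental, up to $F\to-F$.*

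The range in **(A)** contains the whole interval $\alpha\lesssim0.040$ in which gravitating Skyrmions are found numerically [1]. It also contains all the Proca masses used in [3]. The proofs rest on six statements, of which **(4)** is the main new step.

**(1)** *The solutions are the zeros of an analytic Fredholm map, whose linearization counts the growing modes.*

Let $x=r/r_h$ and $N_0=1-1/x$. Put $\ell=x$ for $F$ and $\ell=1$ otherwise. Put $W=1$ for $u$ and $W=x^2$ otherwise. We use the spaces $\mathcal X$ and $\mathcal Y$ with norms
$$\sup x^{7/4}\big(|\phi|+\ell|\phi_x|+\ell^2N_0|\phi_{xx}|\big),\qquad \sup x^{7/4}\ell^2|g|/W,$$
where the functions displayed are continuous up to $x=1$. Black holes are taken to lie in $\mathcal X$. We show in **(3)** that this fall-off is automatic.

The first two equations of (E1) give
$$\sigma=\exp\Big(-2\alpha\int_r^\infty T\,\frac{dr}{r}\Big),\qquad r\sigma N=\int_{r_h}^r\sigma D\,dr .$$
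Thus $\mathcal E\in\mathcal Y$ and $\mathcal M=(M-r_h/2)/\alpha=\int(NT+U)\,dr$ are analytic in $(\phi,r_h,\alpha)$ on the open set $\inf N/N_0>0$, including at $\alpha=0$.

At fixed $r_h$ we have $(\sigma\delta m)'=\alpha\sigma(N\delta T+\delta U)$. Hence $\delta\mathcal M=2\langle\mathcal E,\delta\phi\rangle$, where $\langle\,,\rangle$ is the $L^2(dr)$ pairing. At a solution, $\delta\phi=\xi$ gives $\delta m=2\alpha N\sum K_a\phi_a'\xi_a$. So $L=\partial_\phi\mathcal E$ is a symmetric differential operator, with quadratic form
$$Q(\xi)=\int\sigma\Big[NT^{(2)}+U^{(2)}-\frac{4\alpha N}{r}\,T^{(1)}\sum K_a\phi_a'\xi_a\Big]dr .$$
Superscripts denote Taylor coefficients in $\xi$. The pulsation equation is $(K/\sigma N)\,\partial_t^2\xi+L\xi=0$ [10]. The number of growing modes is therefore the negative index of $Q$ on $C_c^\infty(r_h,\infty)$.

Up to a positive factor and a compact operator, $L$ equals $-(N_0W\xi_x)_x+c\,W\ell^{-2}\xi$ in each component, with $c>0$, and $c=2$ for $F$. The remainder is compact because its coefficients decay at infinity and its first-order coefficient vanishes at the horizon. The model operator is an isomorphism $\mathcal X\to\mathcal Y$ by the maximum principle, since $(x+x_0)^{-7/4}$ is a strict supersolution for large $x_0$. Hence $L$ is Fredholm of index zero.

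Likewise $Q$ is coercive plus compact for the norm $\int W(N_0\xi_x^2+\xi^2/\ell^2)\,dx$. A logarithmic cutoff at the horizon shows that $C_c^\infty$ is dense in this norm. So the problem $L\xi=\mu\rho\xi$, with $\rho=Wx^{-4}$, has discrete eigenvalues $\mu_1\le\mu_2\le\cdots$ that depend continuously on the solution. The negative ones count the growing modes.

The eigenfunctions lie in $\mathcal X$. Indeed, they annihilate the range of $L-\mu\rho$, whose codimension equals the dimension of its kernel in $\mathcal X$. For a single field, $\mu_1$ is simple and has a positive eigenfunction.

Let $j=\partial\mathcal E/\partial r_h$ at fixed $\phi(x)$. We call a solution *regular* if $L$ is invertible, or if $\ker L$ is spanned by one $\xi$ with $\langle j,\xi\rangle\ne0$. By the implicit function theorem, the solutions near a regular one form a single analytic curve.

**(2)** *Let $\alpha>0$, and consider a curve of regular solutions on which $S$ is not constant. Zero modes occur exactly where $dS=0$. If there are $n_0$ growing modes at such a point, then nearby there are $n_0$ where $C=dM/d\Theta$ is negative and $n_0+1$ where $C$ is positive. Thus the number of growing modes differs on the two sides precisely when $S$ has an extremum. The side with fewer modes has more entropy at equal mass.*

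This is the classical exchange of stability at a fold [7,12], which we need at any order of degeneracy. On solutions $\partial M/\partial r_h=\sigma_hD_h/2=2\pi r_h\Theta$, so $dM=\Theta\,dS$. Along the curve, with parameter $s$, we have $L\phi_s+(r_h)_s\,j=0$. Regularity shows that $L$ has a kernel exactly where $(r_h)_s=0$, and that $\xi=\phi_s$ spans it. Differentiating $\partial M/\partial r_h$ at such a point gives
$$\pi r_h\Theta_s=\alpha\langle j,\xi\rangle\ne0 .$$

Let $\mu(s)$ and $e(s)$ continue the zero eigenvalue and its eigenfunction $\xi$. Then
$$\mu\,\langle e,\rho\phi_s\rangle=-(r_h)_s\langle e,j\rangle ,$$
so $\mu$ has the sign of $-C$.

Both sides of an extremum satisfy $dS/dM=1/\Theta$, so they form a cusp. The side with $C<0$ is the hotter one at a maximum and the colder one at a minimum. In either case, integrating from the cusp shows that it has the larger entropy.

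**(3)** *For $\alpha\le1$ the radii of hairy black holes are uniformly bounded. For each $\delta>0$, those with $r_h\ge\delta$, $\sigma_h\ge\delta$ and $N\ge\delta N_0$ form a compact set. For $r_h\ge\delta$, we have $\sigma\to1$ and $N/N_0\to1$ uniformly as $\alpha\to0$.*

At a local maximum of $\phi_a$, including one at the horizon, (E1) gives $\partial_{\phi_a}U\le0$. The opposite inequality holds at a minimum. For a hairy solution this yields $0<u<2$ and $0<h<1$. It also yields $r^2h^2\le1/4$ at a maximum of $u$, with $h=1$ for Proca. Moreover $|F|$ has no local maximum with value in $(0,\pi/2)$.

Next we use conservation of stress, as in [13]. For $i=0,1$,
$$\big[r^i\sigma(NT-U)\big]'=-\sigma r^{i-1}\big[(1-N)T+N(2T_2-iT)+rU_r+iU\big].$$
For the Skyrme field, $i=0$ gives $\int\sigma rF'^2\le r_h^{-2}$, and hence $\int\sigma NT_4\le r_h^{-3}$. In the gauge models, multiplying $\mathcal E_u=0$ by $u$ gives $\int\sigma NT_4\le 1/r_h$. Then $i=1$ gives
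$$I:=\int\sigma(T+U)\le2\int\sigma(NT_4+U_4)\le 3r_h^{-1}+2r_h^{-3}.$$

Also $M=\sigma_hr_h/2+\alpha I$ and $1-\sigma\le2\alpha I/r$. For $r_h\ge\delta$ and large $r$ we therefore have, uniformly, $\sigma\ge\frac12$, $F^2\le c/r$ and $(1-h)^2\le c/r^2$. If $r_h$ is large, the maximum principle now forces $\phi=0$. This bounds $r_h$. The claim for $\alpha\to0$ follows from the formulas for $\sigma$ and $N$, since $\int_{r_h}^r\sigma U\le c(r-r_h)$.

Outside a fixed radius we compare $\pm\phi_a$ with $Ar^{-p}$, where $p=15/8$ and $A$ is large. A positive maximum of the difference contradicts (E1). For $u$, and then for $v$, this is because the mass term dominates. For $F$ it is because $p(p-1)<2$. So $|\phi|\le Ar^{-p}$, and (E1) gives the corresponding bounds on derivatives. The same comparison applies to any single finite-mass solution that tends to zero.

On bounded intervals we write the field equation as
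$$\Pi'+\frac{K_r}{2K}\,\Pi=\frac{\sigma U_\phi}{2\sqrt K},\qquad \Pi=\sigma N\sqrt K\,\phi',\qquad \Pi(r_h)=0. \tag{E2}$$
When $\sigma_h\ge\delta$ and $N\ge\delta N_0$, this makes $\phi'$ bounded and equicontinuous. Since $p>7/4$, we obtain compactness in $\mathcal X$. Limits are hairy, because $L$ is invertible at $\phi=0$.

The integral form of (E2) also shows, as usual, that a solution is smooth at the horizon and is determined by its data there. The same holds for zero modes.

**(4)** *For $0\le\alpha\le1/24$, every stable fundamental black hole is regular.*

Write $K=K_4(\phi)+c_2r^2$, with $c_2=0$ or $\frac12$, and define
$$p=\frac{K\phi'}{r},\qquad J=p'-\frac{K_\phi\phi'^2}{2r},\qquad Z=\frac{U_\phi}{2}-Dp .$$
Then $\mathcal E=\sigma(Z-rNJ)$. Changing $r_h$ adds $\sigma_hD_h\,\delta r_h/2\sigma$ to $\delta m$, so
$$j=\sigma_hD_hJ-L(r\phi')/r_h .$$
A zero mode $\xi$ of a stable solution can be taken positive. We must show that $\langle J,\xi\rangle\neq0$. We do this by finding a function $a$ such that $2J-L(ra\phi')$ is positive everywhere.

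*The geometry.* Following [14], let a dot denote $d/dz=r\nu\,d/dr$, where $\nu=\sqrt N$. Set
$$V=\sigma\nu,\quad k=\dot V/V,\quad b=k+\nu,\quad n=1-N,$$
$$\hat T=\alpha NT,\quad \hat U=\alpha U,\quad e_4=\hat T_4+\hat U_4 .$$
Equations (E1) imply
$$\begin{aligned}
2k\nu&=n+2\hat T-2\hat U, &\qquad \dot\nu&=n/2-\hat T-\hat U,\\
\dot k&=2e_4-kb, & \dot b&=2e_4-k^2-2\hat T=1-b^2+2\hat T_4-2\hat U_2 .
\end{aligned}\tag{E3}$$
At the horizon $k=b=+\infty$ and $\nu b=D_h/2<1$. From (E3) we get $k>0$ and $d(\nu b)/dz\le\nu(1-\nu b)$. Hence
$$\nu b<1,\qquad 0<k\nu<n. \tag{E4}$$

*The multiplier.* The lapse solves $\ddot V+\nu\dot V=2e_4V$. We take the decaying solution of the same equation,
$$a=V\int_r^\infty\frac{dr}{r^2\nu V^2},\qquad \beta=-\dot a/a .$$
It satisfies
$$rVa(k+\beta)=1,\qquad \dot\beta=\beta(\beta-\nu)-2e_4,\qquad \beta(\infty)=1.$$
We claim that
$$\beta>(1+\nu)/3. \tag{E5}$$

In the Proca model $\hat T+\hat U=e_4+\hat U_2$ and $\hat U_2<4\alpha\le1/6$. Wherever $\beta=(1+\nu)/3$, the derivative of the difference is at most $-(1+\nu)^2/18+\hat U_2/3<0$. The difference is positive at infinity, so it has no last zero.

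In the Skyrme model put $\omega=1/b$, which exceeds $\nu$ by (E4). Since $\hat U_2\le\alpha$, equations (E3) give
$$\omega^2\le(1-2\alpha)^{-1}<\tfrac32,\qquad 2\hat U_4\ge1-2\alpha+N-2\nu b .$$
Wherever $\beta=(1+\omega)/3$, the derivative of the difference is at most $\beta(\beta-\nu)-\omega^2(k^2+2\hat U_4)/3$. With $\zeta=\nu\omega$, this expression multiplied by $-9$ is at least
$$6\zeta^2+3\zeta\Big(\frac1\omega-3\Big)+2-2\omega+(2-6\alpha)\omega^2\ \ge\ \frac{2+11(1-\omega)^2}{8}>0 .$$
Here we used $1/\omega-3\ge-1-\omega$ and minimized over $\zeta$. So $\beta>(1+\omega)/3$, which proves (E5).

*The identity.* For $\delta\phi=A\phi'$, differentiating the definitions gives $\delta(rN)=-4\hat TA$ and
$$\delta J=AJ'+(2A'+A/r)J+(A'+A/r)'p-2c_2(A\phi')',$$
$$\delta Z=AZ'-A\big(\tfrac12U_{\phi r}+2\alpha U_rp\big)-D\big[(A'+A/r)p-2c_2A\phi'\big].$$
Insert these in $L\delta\phi=\sigma[\delta Z-rN\delta J-J\delta(rN)]$, using $Z'=(D-2\hat T)J+rNJ'$. For $A=ra$, the coefficient of $J$ in the bracket is $2/\sigma-2rNa$. Apply $rNJ=Z$ to the second of these terms, and eliminate $a''$ by its equation. The result is
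$$G:=2J-L(ra\phi')=\sigma\Big\{a\,\partial_\phi U_2-a\Lambda p-2c_2\big[Dra\phi'+rN(ra\phi')'\big]\Big\}, \tag{E6}$$
where
$$\Lambda=\beta(k+2\nu)-2(\hat T_4-\hat U_4).$$

At the horizon $a$ is bounded and $a'=O((r-r_h)^{-1/2})$. At infinity $a\sim1/r$. Green's identity therefore has no boundary terms, and
$$\langle j,\xi\rangle=\tfrac12\sigma_hD_h\langle G,\xi\rangle .$$
It remains to prove that $G>0$.

**(I)** *Proca.* Here $G=\sigma a(2u-\Lambda u'/r)$, and
$$\Lambda+2\hat U_2\ge\tfrac13(1+\nu)(k+2\nu)+n-2k\nu .$$
The right side is linear in $k\in[0,n/\nu]$. At $k=0$ it is at least $1$. At $k=n/\nu$ it equals $(1/\nu+4\nu^2+\nu-2)/3$, which exceeds $1/3$ because $1/\nu+4\nu^2\ge3$. Since $2\hat U_2<1/3$, we get $\Lambda>0$ and $G>0$.

**(II)** *Skyrme.* Put
$$t=\frac{\sin^2F}{r^2},\quad \kappa=t+\tfrac12,\quad \tau=\frac t\kappa,\quad \gamma=-\cos F,\quad q=-\frac{rF'}{\sin F}>0 .$$
The field equation and (E6) become
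$$N\kappa rq'=(2Nt-\kappa D)q-N\gamma q^2(2t+\tfrac12)+\gamma(1+t),$$
$$G=\sigma a\sin F\,\big[\Gamma+q(\Lambda\kappa-\beta\nu)\big],\qquad \Gamma=\tau\big[2Nq-\gamma(1+Nq^2)\big].$$

We first show that $\Gamma>-\tau nq$. This is clear where $\gamma\le0$. The set where $\gamma>0$ is an interval starting at the horizon, and $\gamma'<0$ on it. At the horizon $q=\gamma(1+t)/\kappa D>\gamma$ and $N\gamma q=0$. Now:

- Where $q=\gamma$, we have $N\kappa r(q-\gamma)'\ge\gamma n/2>0$.
- Where $N\gamma q=1$, the bound $rN'\le D-N$ gives $\kappa r(N\gamma q)'\le-\kappa+2t-(2t+\frac12)/N+\gamma^2(1+t)<0$.

Thus $(q-\gamma)(1-N\gamma q)>0$ on the interval. This gives $\gamma(1+Nq^2)<q(1+N)$, which is the claim.

It now suffices to show that $\Lambda\kappa-\beta\nu>\tau n$. We have $1/\kappa=2(1-\tau)$ and $\hat T_4-\hat U_4=\tau(\hat T-\hat U+\frac34\hat U_2)$. So the required inequality is
$$\beta k+2n\tau^2>\tau(n+y-\eta), \tag{E7}$$
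where
$$y=2k\nu<2n,\qquad \eta=2\beta\nu-\tfrac32\hat U_2\ge\tfrac23\nu(1+\nu)-\tfrac1{16}.$$

Suppose first that $y\ge n/2$. Then $ny\ge\frac29(n+y)^2$, so the left side of (E7) is at least $\tau(n+y)\sqrt{8\beta/9\nu}$. By (E5) and $\frac32n\le n+y\le3n$, we have the following lower bounds.

| $\nu$ | $(0,\frac13]$ | $[\frac13,\frac12]$ | $[\frac12,\frac23]$ | $[\frac23,1)$ |
|---|---|---|---|---|
| $\sqrt{8\beta/9\nu}$ | 1.08 | 0.94 | 0.86 | 0.76 |
| $\eta/(n+y)$ | −0.05 | 0.08 | 0.19 | 0.40 |

Each column sums to more than $1$, which gives (E7).

Suppose instead that $y<n/2$. It is then enough to show that $\eta+n/2>n/\kappa$.

- If $n\le2/5$, this holds because $\eta>0.8$ and $1/\kappa\le2$.
- If $n>2/5$, then (E3) gives $1/5<n-y\le2\hat U\le\alpha(2+t)$. Hence $t>2.8$ and $1/\kappa<0.31$, and the inequality follows from $0.19\,n>1/16$.

This proves **(4)**.

**(5)** *For fixed $0<\alpha\le1/24$ and $\delta>0$, the fundamental black holes with $r_h\ge\delta$ form a compact set. Fundamental black holes also form an open subset of all solutions.*

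We must exclude an extremal limit. Measure $z$ from the horizon, and fix $R$ so large that $V(R)\ge\frac12$ for all these solutions, as **(3)** allows. The function $\hat U$ is bounded, and $\hat T\le\hat U+\frac12$ by (E4). So (E3) gives $k<b\le c+1/z$, and
$$V\le\tfrac12\sigma_hD_h\,z\,e^{cz}.$$
If $z(R)$ is bounded, then $\sigma_hD_h$ is bounded below. Since $r\dot V$ is nondecreasing, we also have $N\ge V^2\ge\sigma_h^2D_hN_0$. Then **(3)** applies.

Suppose that $z(R)\to\infty$ along a sequence. The integrals of $\nu$ and $|\dot\phi|$ up to $z(R)$ are bounded. Hence there are intervals of diverging length over which both integrals tend to zero. The field equations read
$$\ddot u+(b-2\nu)\dot u=u(u-1)(u-2)+r^2u,$$
$$\ddot F+(b-2\tau\nu)\dot F=\sin F\cos F\,\big(2-\tau-\dot F^2/r^2\kappa\big).$$
The bound on $\hat T$ bounds $\dot\phi$, so $\dot\nu$ and $\ddot\phi$ are bounded for $z\ge1$.

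After passing to a subsequence and shortening the intervals, we therefore have $\nu,\dot\phi\to0$ uniformly on them. Also $(r,\phi)$ tends to a constant with $2\hat U=1$ and $U_\phi=0$. By (E3), $\dot\nu\to0$, $\dot b\to0$ and $b\to b_*\le1$.

For Skyrme the constant is $F=\pi/2$, and we take $f=|\cos F|$, which has at most one zero. For Proca, $w=u-1$ satisfies $r^2=w(1-w)$ and $w=\alpha(1+w)^3\le1/3$. We take $f=-\dot u$ and differentiate the field equation. The coefficient of $f$ then tends to $(1-2w)(1+w)\ge4/9$.

In both cases, on arbitrarily long intervals,
$$f>0,\qquad \ddot f+(b_*+o(1))\dot f+\big(\tfrac49-o(1)\big)f\le0 .$$
Since $b_*^2<16/9$, the Riccati inequality for $\dot f/f$ blows up within a bounded length. This is a contradiction.

A limit of fundamental solutions has $\phi'\le0$. If $\phi'$ vanished somewhere, then $U_\phi$ would vanish there too. For Skyrme this forces $F$ to be constant, as does $F(r_h)=\pi$. For Proca, $\partial_rU_u=4u/r>0$ at such a point, so $u'>0$ just beyond it. Hence the limit is fundamental. Openness follows from $C^1$ closeness on bounded intervals and the maximum principle in the tail.

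*Proof of* **(A)**. By **(4)**, the solutions near any stable fundamental black hole form one analytic curve.

The entropy is not constant on such a curve. Otherwise, consider the stable fundamental solutions of that radius near which $S$ is constant. By **(5)** and analyticity they form a compact set. Through each of them runs an arc of the same set, along which $\phi(r_h)$ has derivative $\xi(r_h)\ne0$. Then $\phi(r_h)$ has no maximum on a compact set, which is absurd.

Now follow the stable curve for as long as $S$ increases. By **(3)** and **(5)** this arc has a limit point that is stable and fundamental. That point is regular, so the curve passes through it. If $S$ continued to increase there, **(2)** would extend the stable arc. Hence $S$ has a local maximum, and **(2)** describes the other side. The same argument applies in the decreasing direction unless $r_h\to0$. ∎

For **(B)** we first solve the problem at $\alpha=0$, where $\sigma=1$ and $N=N_0$. The method follows the theory of extremal solutions of elliptic equations [15].

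**(6)** *At $\alpha=0$, each model has hairy black holes, and their radii attain a maximum $r_*$. The hairy solutions at $r_*$ are finite in number and regular, with $\mu_1=0<\mu_2$. In the Skyrme and Proca models they are fundamental up to sign.*

*Barriers.* Call a nonzero, decaying, finite-energy profile $\psi$ a *barrier* if it has the following properties:

- each component is the positive part of a $C^{1,1}$ function;
- $\psi_u\le2$ and $\psi_v\le1$ in the gauge models;
- $\mathcal E_a[\psi]\le0$ almost everywhere on $\{\psi_a>0\}$.

A barrier yields a hairy black hole by the variational method of sub- and supersolutions [16]. Minimize $\mathcal M$ over decaying profiles lying between $\psi$ and the upper bound $u=2$, $v=1$, or $F$ equal to a multiple of $\pi$. The upper bounds solve their equations. The sphaleron system is cooperative, since $\partial_u\partial_vU=-4hu\le0$.

The minimizer is $C^{1,1}$ outside the horizon. On a contact set it agrees with the obstacle to second order almost everywhere, so the obstacle exerts no force and (E1) holds. Finite energy and (E2) give regularity at the horizon. Uniqueness for the $h$ equation gives $h>0$.

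*Existence.* Put $r=dy$ and $r_h=d\epsilon$, with a new coordinate $y$ and constants $d,\epsilon>0$. Take
$$u=u_0e^{-\delta(1+y^2)},\qquad u_0=\frac2{1+y^2}.$$
Then $B:=y^2u_{yy}/u-(u-1)(u-2)$ equals
$$\frac{4y^4}{(1+y^2)^2}+\Big[\frac{8\delta y^4}{1+y^2}-2\delta y^2\Big]+4\delta^2y^4+(u_0-u)(u_0+u-3).$$
Let $\delta$ be small. For $y^2\le1/10$ the last term exceeds $\delta$. For $y^2\ge1/10$ the bracket and the last term are bounded below by $-O(\delta)$, so the first term dominates them. Thus $B\ge c(1+y^4)$. Replacing $u_{yy}$ by $(Nu_y)_y$ changes $B$ by $O(\epsilon y^3)$, so a bound of this form persists for small $\epsilon$.

In the gauge models, with $v=0$, we get $\mathcal E_u=u(1-B/r^2)<0$ for small $d$. In the Skyrme model, put $1-\cos F=u$. Then
$$\mathcal E=-uB\sin F/r^2+\big[\sin F\cos F-\tfrac12(y^2NF_y)_y\big].$$
The bracket is independent of $d$ and negative for large $y$. So $\mathcal E<0$ everywhere for small $d$. Hairy solutions therefore exist, and by **(3)** the maximal radius $r_*$ is attained.

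*Marginal stability.* Call a barrier *strict* if it has bounded support and $\mathcal E_a\le-c<0$ on $\{\psi_a>0\}$. A strict barrier remains a barrier when $r_h$ is slightly increased at fixed $x$. Hence none exists at $r_*$.

Let $\phi$ be a hairy solution at $r_*$, with $F>0$ near infinity in the Skyrme case. By cooperativity, $\mu_1$ is simple and has a positive eigenfunction $e$ in all three models. Suppose that $\mu_1<0$.

The constant vector $\mathbf 1$ satisfies $L\mathbf 1\ge cW/\ell^2$ at large $r$. So $\chi=Ae-\mathbf 1$ satisfies $L\chi\le-c'W/\ell^2$ everywhere when $A$ is large. For small $\epsilon$, the positive part of $\phi+\epsilon\chi$ is then a strict barrier. (Replacing a negative $v$ by zero lowers $\mathcal E_u$, and replacing a negative $u$ by zero changes $\mathcal E_v$ by only $O(\epsilon^2)$.)

This contradiction shows that $\mu_1\ge0$. If $\mu_1>0$, the solution would continue beyond $r_*$. Hence $\mu_1=0<\mu_2$.

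*Monotonicity.* In the one-field models, let $(r_1,\infty)$ be the largest interval on which $\phi'<0$ and, for Skyrme, $F<\pi$. Suppose that $r_1>r_h$. There are two cases.

- Suppose $\phi'(r_1)=0$. As in **(5)**, $U_\phi<0$ at $r_1$, and the constant $\phi(r_1)$ is a strict subsolution on $[r_h,r_1]$. Replace $\phi$ by this constant there. Then add $\epsilon\chi$, where $\chi=-1$ far out and $L\chi<0$ on $[r_1,\infty)$. Such a $\chi$ is found by integrating inward. The positive part is a strict barrier.
- Suppose $F(r_1)=\pi$. Then $F-\pi$ is a solution that changes sign at $r_1$. Add $\epsilon\chi$, where $\chi$ is regular at the horizon and solves $L\chi=-1$ up to a point slightly beyond $r_1$. The positive part on that interval is a strict barrier.

Both cases are impossible, so $r_1=r_h$. The endpoint is handled as in **(5)**. Thus $\phi$ is fundamental.

*Regularity.* For Skyrme and Proca this now follows from **(4)**. For the sphaleron, the $r_h$ derivative of (E1) at fixed $x$ is
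$$j=\frac2{r_h}\big(h^2u,\ 2\lambda r^2h(1-h^2)\big).$$
Both components are positive, so $\langle j,e\rangle>0$.

Finally, $r_h$ is not constant on the curve through $\phi$, by the argument used for **(A)**, applied to the sum of the components. By analyticity, $r_h$ has a strict local maximum at $\phi$. Compactness then leaves only finitely many solutions at $r_*$.

*Proof of* **(B)**. Around each solution in **(6)**, choose a short arc whose endpoints have $r_h<r_*$. By the implicit function theorem these arcs persist for small $\alpha$. They remain regular, with $\mu_2>0$, and they contain all nearby solutions.

By **(3)**, if $\alpha$ and $\epsilon$ are small, every hairy black hole with $r_h\ge r_*-\epsilon$ lies on one of these arcs. The largest radius on the arcs tends to $r_*$ as $\alpha\to0$. So the maximum of $S$ over all hairy black holes is attained at an interior point of an arc.

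There is a zero mode at that point. Since $\mu_2>0$, it belongs to $\mu_1$, so $n_0=0$. Statement **(2)** now gives the cusp and the number of growing modes on each side. In the one-field models the maximizers are fundamental, because that property is open. ∎

In this letter we have derived the stability criterion of [3] from the field equations. For fundamental Skyrme and Proca black holes with $\alpha\le1/24$, the positivity of (E6) forces a marginal mode to change the temperature, so stability can be lost only at a cusp. At weak coupling, the hairy black hole of greatest entropy exists in all three models and is such a cusp. Statement **(2)** also shows that the specific heat is negative on the high-entropy side of the maximum and positive on the low-entropy side.

Some parts of the picture in [3] remain open. We have not shown that the two branches end on the two particle solutions, that the maximum is unique, or that the conjectured mode counts hold on the excited branches. The constant $\alpha_0$ is not explicit. As in [3], stability refers to the sector of the ansatz, so it does not remove the separate topological instability of the sphaleron.

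**References**

[1] H. Luckock and I. Moss, Phys. Lett. B 176 (1986) 341; S. Droz, M. Heusler and N. Straumann, Phys. Lett. B 268 (1991) 371; P. Bizoń and T. Chmaj, Phys. Lett. B 297 (1992) 55.

[2] B. R. Greene, S. D. Mathur and C. M. O'Neill, hep-th/9211007.

[3] K. Maeda, T. Tachizawa, T. Torii and T. Maki, gr-qc/9310015.

[4] T. Torii, K. Maeda and T. Tachizawa, gr-qc/9406013.

[5] M. Heusler, S. Droz and N. Straumann, Phys. Lett. B 285 (1992) 21; N. Shiiki and N. Sawado, gr-qc/0501025.

[6] C. Herdeiro, J. Kunz, H. Mennenga and E. Radu, arXiv:2609.31845.

[7] J. Katz, Mon. Not. R. Astron. Soc. 183 (1978) 765; R. Sorkin, Astrophys. J. 249 (1981) 254.

[8] J. S. Schiffrin and R. M. Wald, arXiv:1310.5117.

[9] M. Hadžić and Z. Lin, arXiv:2006.09749.

[10] O. Brodbeck, M. Heusler and N. Straumann, gr-qc/9506027.

[11] J. F. Rodríguez-Ruiz and L. M. Becerra, arXiv:2612.41144.

[12] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. 52 (1973) 161; J. H. Maddocks, ibid. 99 (1987) 301.

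[13] D. Núñez, H. Quevedo and D. Sudarsky, Phys. Rev. Lett. 76 (1996) 571.

[14] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. 163 (1994) 141.

[15] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. 58 (1975) 207.

[16] M. Struwe, *Variational Methods* (Springer), Section I.2.
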